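\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\XD}{X_\Delta}
\newcommand{\Dn}{\Delta_\nu}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\itr}{int}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the classification of generalised Harnack curves with one hyperbolic node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A generalised Harnack curve is a real curve in a toric surface whose logarithmic Gauss map is totally real. Lang classified the topological types of such curves with a single hyperbolic node in terms of the smooth vertices of the Newton polygon. We give a short and self-contained proof of this theorem. The study of the spine, on which the original proof rests, is replaced by one inequality: the map from the lifted coamoeba to the amoeba is locally monotone.
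\end{abstract}

\section*{Introduction}

The topology of a simple Harnack curve transversal to the toric divisors depends only on its Newton polygon $\Delta$. This is a theorem of Mikhalkin \cite{Mik00}, of which another proof is given in \cite{Bru}. Among smooth curves, simple Harnack curves are those with totally real logarithmic Gauss map, see \cite{Mik00} and \cite{PRi}. Lang \cite{Lan} took this property as a definition for singular curves. The resulting generalised Harnack curves may have hyperbolic nodes, unlike the singular Harnack curves of \cite{MR}. By \cite[Theorem 4]{Lan}, a curve with a single hyperbolic node has the topological type $\Top(\Delta,\nu)$ of a tropical model attached to a unique smooth vertex $\nu$ of $\Delta$.

The only proof of this classification that we know of is the original one. Its first half identifies the lifted coamoeba of one half of the curve with the polygon $\Dn$ obtained from $\Delta$ by removing a unit square at $\nu$. Its second half determines the spine. The amoeba is cut into pieces over which the amoeba map is at most $2$-to-$1$, the equation of the curve is factorised on a polydisc, and the two factors are compared by means of Ronkin functions, phase-tropical limits and stable intersections.

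In this paper, we prove the same statement, Theorem \ref{thm:main} below, without the second half. Consider the maps
\[
\A=\big(\log|z|,\log|w|\big)\quad\text{and}\quad \Theta=\tfrac1\pi\big(-\arg w,\arg z\big).
\]
On one half of the curve, the Cauchy--Riemann equations give $\langle d\A,d\Theta\rangle>0$. Integrating this inequality along segments of $\Dn$, we separate each oval from every other piece of the real curve by a straight line in logarithmic coordinates. This determines the topological type.

For the first half, we follow the plan of \cite[Propositions 4.7 and 4.9]{Lan} and shorten each step:

-- a single bound on the total curvature shows both that the curve is maximal and that only one real component meets the toric divisors,

-- a lower bound on the area of the coamoeba is enough, and a local count provides it, so that the covering of blown-up surfaces of \cite[Theorem 2]{Lan} and \cite{MO} is not needed,

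-- this bound determines the coamoeba, with no prior knowledge of the position of the node.

Several ingredients come from elsewhere. Lifted coamoebas appear in \cite{NP}, and coamoebas are completed to cycles on the torus in \cite{NP} and \cite{PS}. Our path $\Gamma$ is, up to rotation, the index diagram of \cite{Mik17}, where its area is computed in general. The positivity of $\langle d\A,d\Theta\rangle$ underlies the formula of \cite{PRu} for the Hessian of the Ronkin function, and for simple Harnack curves $\Theta\circ\A^{-1}$ is essentially the gradient of that function, see \cite{Pas}. We use none of these results. Besides standard facts on toric surfaces and tropical curves, we need Hopf's Umlaufsatz, Pick's formula and the Schoenflies theorem. From \cite{Lan} we take only definitions. In particular, the existence theorem and the description of the spine \cite[Theorems 3 and 5]{Lan} are neither used nor reproved.

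Section \ref{sec:setting} contains the local computations. In Section \ref{sec:models}, we describe $\Dn$ and $\Top(\Delta,\nu)$. The theorem is stated and proved in Section \ref{sec:main}.

\tableofcontents

\section{Setting}\label{sec:setting}

\subsection{Real curves in toric surfaces}

Let $\Delta\subset\R^2$ be a convex lattice polygon with non-empty interior, with $g_\Delta$ interior and $b_\Delta$ boundary lattice points. Pick's formula reads
\[ 2\Area(\Delta)=2g_\Delta-2+b_\Delta. \]
A \textbf{step} is an oriented primitive lattice segment; we use the same letter for a step and for its vector. Oriented counter-clockwise, $\partial\Delta$ is a closed path of $b_\Delta$ steps. A vertex of $\Delta$ is \textbf{smooth} if the two adjacent steps generate $\Z^2$. We write $J$ for the rotation by $\pi/2$ and $e\wedge e'$ for $\det(e,e')$.

Let $\XD\supset(\CC^*)^2$ be the toric surface of $\Delta$ and $\D_j$ the toric divisor of the side $\Delta_j$. If $(a,b)$ is the vector of the steps of $\Delta_j$, then $\chi_j:=z^aw^b$ is a coordinate on $\D_j$, and its sign divides $\R\D_j$ into two \textbf{halves}. The surface $\R\XD$ is the union of the closures of the four \textbf{quadrants} of $(\R^*)^2$. Each closure is a disc bounded by one half of every $\R\D_j$, see \cite[Chapter 11, \S5]{GKZ}. We identify each open quadrant with $\R^2$ by means of $\A$; the words left, right and convex refer to this identification. The \textbf{topological type} of a curve $Z\subset\R\XD$ is the class of the pair $\big(\R\XD,\,Z\cup\bigcup_j\R\D_j\big)$ under the homeomorphisms that preserve each $\R\D_j$.

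Throughout, $\phi:\oC\to\XD$ is the normalisation of the closure of an irreducible real curve in $(\CC^*)^2$ with Newton polygon $\Delta$. We denote by $g$ the genus of $\oC$ and by $\Top(\phi)$ the topological type of $\phi(\R\oC)$. The arithmetic genus of $\phi(\oC)$ is $g_\Delta$, see \cite{Kho}. We regard $z$ and $w$ as functions on $\oC$, and call \textbf{punctures} the points sent to the toric divisors.

We assume that $\phi$ is an immersion transversal to the toric divisors. There are then $b_\Delta$ punctures, one for each step of $\partial\Delta$. If the puncture $p$ is sent to $\D_j$, let $e_p=(a,b)$ be the vector of the steps of $\Delta_j$. In a coordinate $t$ centred at $p$, we have
\begin{equation}\label{eq:puncture}
z=t^{-b}\big(z_0+O(t)\big),\qquad w=t^{a}\big(w_0+O(t)\big),\qquad z_0w_0\neq0 .
\end{equation}

\subsection{Generalised Harnack curves}

The \textbf{logarithmic Gauss map} is the meromorphic function $\gamma:=-d\log w/d\log z$ on $\oC$.

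\begin{Definition}[\cite{Lan}]
The map $\phi$ is a \textbf{generalised Harnack curve} if $\gamma^{-1}(\R P^1)=\R\oC$.
\end{Definition}

Assume from now on that this holds. By \eqref{eq:puncture}, the value of $\gamma$ at a puncture is $a/b\in\mathbb{Q}\cup\{\infty\}$. Hence $\gamma$ is not constant and all the punctures are real. Moreover, $\gamma$ has no real critical point, since $\gamma^{-1}(\R P^1)$ would have a non-real branch there.

Set $S:=\{\im\gamma>0\}$. Its closure $\overline S$ is homeomorphic to the quotient of $\oC$ by conjugation. It is therefore a connected surface with boundary $\R\oC$, and we orient $\R\oC$ as this boundary. The punctures cut $\R\oC$ into \textbf{pieces}, which are either open \textbf{arcs} or circles, called \textbf{ovals}.

\begin{Lemma}\label{lem:turn}
For every piece $K$, the curve $\A(K)$ is immersed and its tangent turns strictly clockwise. If $\theta_K>0$ is the total angle by which it turns, then
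\begin{equation}\label{eq:total}
\sum_K\theta_K=\pi\deg\gamma=\pi(2g-2+b_\Delta).
\end{equation}
If $K$ is an arc from $p$ to $q$, the direction of $\A(K)$ goes from $Je_p$ to $-Je_q$. The two ends adjacent to a puncture have a common asymptote.
\end{Lemma}

\begin{proof}
The forms $d\log z$ and $d\log w$ are sections of the bundle of $1$-forms with at most simple poles at the punctures, which has degree $2g-2+b_\Delta$. These sections have no common zero, by \eqref{eq:puncture} and because $\phi$ is an immersion. This gives $\deg\gamma$ and shows that $\A(K)$ is immersed. The slope of $\A(K)$ is $-\gamma$. Along $\partial\overline S$, the function $\gamma$ increases and covers $\R P^1$ exactly $\deg\gamma$ times. This gives the sense of rotation and \eqref{eq:total}. Finally, \eqref{eq:puncture} yields $\A=\log|t|\,Je_p+\text{const}+O(t)$, with a smooth error term.
\end{proof}

\begin{Lemma}\label{lem:CR}
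On $S$, any local determination of $\Theta=\frac1\pi(-\arg w,\arg z)$ is an orientation-preserving local diffeomorphism, and the quadratic form $\langle d\A,d\Theta\rangle$ is positive definite.
\end{Lemma}

\begin{proof}
Away from the punctures and from the poles of $\gamma$, the function $\log z=\xi+i\eta$ is a local coordinate. Write $\gamma=\gamma_1+i\gamma_2$. From $d\log w=-\gamma\,d\log z$, we get
\[
d\A=(d\xi,\;\gamma_2\,d\eta-\gamma_1\,d\xi),\qquad \pi\,d\Theta=(\gamma_2\,d\xi+\gamma_1\,d\eta,\;d\eta).
\]
The Jacobian of $\pi\Theta$ is $\gamma_2>0$, and $\pi\langle d\A,d\Theta\rangle=\gamma_2\,(d\xi^2+d\eta^2)$.
\end{proof}

\section{Combinatorial models}\label{sec:models}

In this section, we assume that $g_\Delta\geq1$.

\subsection{Lattice polygons}

Let $\nu$ be a smooth vertex of $\Delta$. After a translation and a change of basis in $SL_2(\Z)$, we have $\nu=(0,0)$, and the two adjacent sides lie on the positive axes. We call such coordinates \textbf{adapted} to $\nu$. The point $o:=(1,1)$ is then interior to $\Delta$, since it is a convex combination of $(1,0)$, $(0,1)$ and any interior lattice point, with positive weight on the latter. Set
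\[ \Dn:=\Delta\setminus[0,1)^2 .\]
This polygon has $g_\Delta-1$ interior lattice points. Its boundary is obtained from $\partial\Delta$ by exchanging the two steps adjacent to $\nu$.

It is classical that the convex ordering of the edges of a closed path maximises its signed area. We need the following refinement.

\begin{Lemma}\label{lem:rearr}
Let $\Gamma$ be a closed lattice path made of the steps of $\partial\Delta$ in some order. If its signed area satisfies $\Area(\Gamma)\geq\Area(\Delta)-1$, then $\Gamma$ is a translate of $\partial\Delta$, or of $\partial\Dn$ for a smooth vertex $\nu$.
\end{Lemma}

\begin{proof}
A closed path with steps $e_1,e_2,\dots$ has signed area $\frac12\sum_{i<j}e_i\wedge e_j$. Suppose that some vertex, say the end of $e_m$, lies strictly to the right of the line of some step, say $e_1$. Moving $e_1$ just after $e_m$ increases the area by the positive integer $-e_1\wedge(e_2+\dots+e_m)$.

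Starting from $\Gamma$, perform such moves as long as possible. Every step of the final path runs counter-clockwise along the boundary of its convex hull $P$. Hence this path is $\partial P$ traversed $r\geq1$ times, $\Delta$ is a translate of $rP$, and the final area is $\Area(\Delta)/r$. If $r\geq2$, the hypothesis gives $\Area(\Delta)\leq2$, whereas $b_\Delta\geq6$ and $g_\Delta\geq1$ give $\Area(\Delta)\geq3$. So the final path is $\partial\Delta$ up to translation, and we made either no move, or one move that increased the area by $1$.

In the latter case, $\Gamma$ is obtained from $\partial\Delta$ by removing a step from a side $\Delta_j$ and inserting it at a lattice point $x\in\partial\Delta$ of lattice height $1$ above $\Delta_j$. As $g_\Delta\geq1$, this height is not maximal on $\Delta$. Thus one of the two steps at $x$ joins $x$ to height $0$, that is, to an endpoint $\nu$ of $\Delta_j$. The vertex $\nu$ is smooth, and the operation exchanges the two steps adjacent to it.
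\end{proof}

\subsection{Standard curves}

Fix coordinates adapted to a smooth vertex $\nu$. For $v=(v_1,v_2)\in\Z^2$, let $Q_v$ be the quadrant where $(z,w)$ has signs $\big((-1)^{v_2},(-1)^{v_1}\big)$, that is, where $\Theta\equiv v$ modulo $2\Z^2$. The next definition lists the properties that the algebraic and the tropical curves will turn out to share.

\begin{Definition}\label{def:std}
A \textbf{standard curve} at $\nu$ is the closure in $\R\XD$ of a disjoint union of curves $K_v\subset Q_v$, $v\in\Dn\cap\Z^2$, with the following properties.
\begin{itemize}
\item[$a)$] If $v\in\itr\Dn$, then $K_v$ is a circle. To each step $e$ of $\partial\Dn$ corresponds a point $p_e\in\R\D_j$ with $\chi_j(p_e)\in\R^*$, where $\Delta_j$ is the side directed by $e$. If $e$ ends at $v$ and $e'$ starts at $v$, then $K_v$ is an arc from $p_e$ to $p_{e'}$. If moreover $e$ and $e'$ are collinear, then $|\chi_j(p_e)|<|\chi_j(p_{e'})|$.
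\item[$b)$] For $v\neq o$, the curve $\A(K_v)$ is the boundary of a closed convex region $B_v$, which lies on its right if $K_v$ is an arc. The curve $\A(K_o)$ has exactly one double point $x_0$. It consists of a loop in $x_0+\R_{\geq0}^2$ and two tails in $x_0-\R_{\geq0}^2$. We let $B_o$ be the union of the disc bounded by the loop and of the closed region of $x_0-\R^2_{\geq0}$ between the tails.
\item[$c)$] If $v\in\itr\Dn$ and $v'\neq v$, then $B_v$ and $B_{v'}$ have disjoint interiors.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:std}
A standard curve at $\nu$ and a standard curve at $\nu'$ have the same topological type if and only if $\nu=\nu'$.
\end{Lemma}

\begin{proof}
The only arc with a double point ends on the two divisors whose sides meet at $\nu$. Hence the topological type determines $\nu$.

Conversely, consider two standard curves at $\nu$. The half of $\R\D_j$ containing $p_e$ is prescribed by the quadrants of the adjacent arcs. The points $p_e$ with $e\subset\Delta_j$ are ordered by $a)$. Each of the two remaining points is alone on its half. Indeed, the step from $(0,1)$ to $o$ gives a point of $\{w=0\}$ with $z<0$, while the steps on the horizontal axis give points with $z>0$, and the step from $o$ to $(1,0)$ is symmetric. So there is a homeomorphism of $\bigcup_j\R\D_j$, preserving each half with its orientation, that matches the points $p_e$ of the two curves. We extend it to each quadrant.

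Leave the loop of $K_o$ aside. The arcs in a quadrant are then disjoint crosscuts of a disc, with prescribed endpoints. The loop bounds a disc attached to its crosscut at one point, on the side that does not contain the corner $z=w=0$. If $K_v$ is a circle and $K_{v'}$ is another curve in the same quadrant, then $B_v\cap B_{v'}=\emptyset$, since both their interiors and their boundaries are disjoint. So the circles bound disjoint discs, whose number is prescribed. These discs all lie in one prescribed region, namely the one to the left of all the embedded arcs and, in the case of $Q_o$, outside $B_o$. By the Schoenflies theorem, the homeomorphism extends so as to match successively the crosscuts, the loop and the circles.
\end{proof}

\subsection{Tropical models}

Let us recall how $\Top(\Delta,\nu)$ is obtained in \cite[\S3.2 and \S4.1]{Lan}. Consider a plane tropical curve dual to a subdivision of $\Delta$ into triangles of area $\frac12$ and one parallelogram of area $1$. View it as an immersed trivalent graph, whose only node is dual to the parallelogram, and thicken it to an infinitely thin immersed ribbon. Lift each boundary component of the ribbon to a quadrant according to the following \textbf{sign rule}: the two sides of an edge of primitive direction $(m,n)$ go to quadrants whose signs differ by $\big((-1)^m,(-1)^n\big)$. The curve is a \textbf{tropical Harnack curve} when this rule can be satisfied. The closure of the lift in $\R\XD$ is then its \textbf{real part}, which is well defined up to the signs of $z$ and $w$.

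The node is \textbf{next to} $\nu$ if three vertices of the parallelogram lie on the two sides through $\nu$. The symbol $\Top(\Delta,\nu)$ stands for the topological type of the real part of any tropical Harnack curve whose node is next to $\nu$. We compute it on the simplest one.

\begin{Lemma}\label{lem:trop}
The type $\Top(\Delta,\nu)$ is that of a standard curve at $\nu$.
\end{Lemma}

\begin{proof}
In adapted coordinates, consider the tropical polynomial
\[ \max_{v\in\Delta\cap\Z^2}\big(\langle v,x\rangle-|v|^2\big). \]
Every lattice point of $\Delta$ is a vertex of the dual subdivision, and $[0,1]^2$ is a cell. Perturb slightly and generically the coefficients with $v\notin[0,1]^2$, so that all the other cells become triangles of area $\frac12$. Let $E_v$ be the closed convex region where the monomial $v$ is maximal, and let $x_0$ be the node. Then $E_\nu=x_0-\R^2_{\geq0}$, and $E_o$ is a compact polygon in $x_0+\R^2_{\geq0}$.

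The boundary of the ribbon follows the curves $\partial E_v$, except that it goes straight through $x_0$. Its components are therefore the boundaries of the sets
\[
B_v:=\begin{cases}E_v\cup E_\nu&\text{if } v=(1,0),\ (0,1)\text{ or }o,\\ E_v&\text{for the other } v\in\Dn\cap\Z^2,\end{cases}
\]
and these sets satisfy $b)$ and $c)$. The two sides of an edge carry labels $v$ and $v'$ such that $v'-v$ is a primitive normal vector to the edge. Hence lifting $\partial B_v$ to $Q_v$ satisfies the sign rule. The lifts are disjoint: if $\partial B_v$ meets $\partial B_{v'}$, then $v$ and $v'$ are vertices of a common cell, so they differ modulo $2$. Finally, the unbounded edges correspond to the steps $[v,v']$ of $\partial\Dn$, and two consecutive collinear steps give the two sides of a half-strip, in the order required by $a)$.
\end{proof}

\section{Curves with one hyperbolic node}\label{sec:main}

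\subsection{Main statement}

A \textbf{hyperbolic node} is an ordinary double point with two real branches.

\begin{Theorem}[{\cite[Theorem 4]{Lan}}]\label{thm:main}
Let $\phi:\oC\to\XD$ be a generalised Harnack curve transversal to the toric divisors. Suppose that $\phi(\oC)$ has exactly one singular point, which is a hyperbolic node. Then $\Top(\phi)=\Top(\Delta,\nu)$ for exactly one smooth vertex $\nu$ of $\Delta$.
\end{Theorem}

\subsection{Proof}

Let $\phi$ be as in the theorem. It is an immersion, and $g=g_\Delta-1$. In particular, $g_\Delta\geq1$. Let $\delta_K$ be the number of double points of $\A(K)$. Since a piece $K$ is mapped to a single quadrant, we have $\sum_K\delta_K\leq1$.

\subsubsection*{Total curvature}

\begin{Proposition}\label{prop:max}
Every arc satisfies $\theta_K\leq\pi+2\pi\delta_K$. The surface $\overline S$ is a disc with $g$ holes, whose outer boundary contains all the punctures.
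\end{Proposition}

\begin{proof}
A closed piecewise regular plane curve with $\delta\leq1$ transversal double points turns by at most $2\pi(1+\delta)$. For $\delta=0$, this is the Umlaufsatz. For $\delta=1$, split the curve at the double point into two simple loops; the two new corners have opposite angles. Thus every oval satisfies $\theta_K\leq2\pi+2\pi\delta_K$.

Take a disc of large radius $R$ centred at the origin. For an arc $K$, the curve $\A(K)$ enters and leaves the disc once, almost radially. Let $\beta_K\in(0,2\pi)$ be the counter-clockwise angle from the entry point to the exit point. Close up the part of $\A(K)$ in the disc by following the circle clockwise from the exit point to the entry point. This adds two right turns by almost $\pi/2$, so that
\begin{equation}\label{eq:arc}
\theta_K+\beta_K+\pi\leq2\pi(1+\delta_K)+o(1)\qquad\text{as }R\to\infty .
\end{equation}
The first assertion follows.

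As $\A(K)$ turns clockwise, each of its ends lies to the right of its asymptote, oriented in the direction of travel. Hence the exit point of an arc is followed, at a small counter-clockwise angle, by the entry point of the next arc. Along a component of $\R\oC$ with punctures, the successive entry and exit points thus move counter-clockwise until they close up. So the angles $\beta_K$ of this component add up to at least $2\pi-o(1)$.

Suppose that $\R\oC$ consists of $k$ ovals and $s\geq1$ components with punctures. There are $b_\Delta$ arcs. Summing the above bounds over all the pieces and using \eqref{eq:total}, we obtain
\[ \pi(2g-2+b_\Delta)\leq 2\pi k+\pi b_\Delta-2\pi s+2\pi, \]
that is, $g\leq k-s+2$. If $h$ is the genus of $\overline S$, then $g=2h+k+s-1$. Therefore $2h+2s\leq3$, which forces $h=0$, $s=1$ and $k=g$.
\end{proof}

\subsubsection*{The lifted coamoeba}

By Proposition \ref{prop:max}, the ovals generate $H_1(\overline S)$. The arguments of $z$ and $w$ are constant on each oval, so $\Theta$ has a continuous determination on $\overline S$ minus the punctures. We fix one. It is constant on each piece, with value in $\Z^2$. At a puncture $p$, take a real coordinate $t$ with $\im t>0$ on $S$. By \eqref{eq:puncture}, we have
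\begin{equation}\label{eq:jump}
\Theta=v+\Big(1-\frac{\arg t}{\pi}\Big)e_p+O(t),
\end{equation}
where $v$ is the value of $\Theta$ on the arc ending at $p$. The values of $\Theta$ on the successive arcs are thus the vertices of a closed lattice path $\Gamma$, made of the steps of $\partial\Delta$ in some order.

Let $m(u)$ be the winding number of $\Gamma$ around $u$. Then
\begin{equation}\label{eq:wind}
\#\,\Theta^{-1}(u)=m(u)\qquad\text{for all }u\notin\Gamma\cup\Z^2 .
\end{equation}
Indeed, remove from $\overline S$ small half-discs around the punctures. By \eqref{eq:jump}, they contain no preimage of $u$, and the new outer boundary is mapped to a loop close to $\Gamma$. The ovals are mapped to points, and every preimage of $u$ has local degree $+1$ by Lemma \ref{lem:CR}.

\begin{Lemma}\label{lem:area}
We have $\Area(\Gamma)\geq\Area(\Delta)-1$.
\end{Lemma}

\begin{proof}
For $u\notin\Z^2\pm\Gamma$, set
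\[ M(u):=\sum_{v\in\Z^2}\big(m(v+u)+m(v-u)\big). \]
The map $u\mapsto-u$ preserves the orientation of the plane and sends every step to a lattice translate of the reversed step. Hence the jumps of $M$ cancel in pairs, and $M$ is constant. Integrating over the unit square gives $M=2\Area(\Gamma)$.

Fix an irrational number $\lambda$. The fibre $\gamma^{-1}(\lambda)$ consists of $\deg\gamma$ distinct real points, none of which is a puncture. Near such a point $p$, the function $\zeta=\log\big(z/z(p)\big)$ is a real coordinate, and the function $f=\log\big(w/w(p)\big)+\lambda\zeta$ is critical at $p$. So the set $\{\im f=0\}$ contains a path going from $p$ into $S$. Along this path,
\[ \Theta-\Theta(p)=\frac{\im\zeta}{\pi}\,(\lambda,1)\qquad\text{and}\qquad\im\zeta\neq0 .\]
Take $u=\varepsilon(\lambda,1)$ with $\varepsilon>0$ small. Then $u\notin\Z^2\pm\Gamma$, and near each $p$ we have found a point of $S$ where $\Theta\in\Z^2\pm u$. By \eqref{eq:wind}, \eqref{eq:total} and Pick's formula,
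\[ 2\Area(\Gamma)=M(u)\geq\deg\gamma=2g_\Delta-4+b_\Delta=2\Area(\Delta)-2.\qedhere \]
\end{proof}

\begin{Proposition}\label{prop:coamoeba}
There is a smooth vertex $\nu$ such that, up to a lattice translation, $\Gamma=\partial\Dn$, the map $\Theta$ is a diffeomorphism from $S$ onto $\itr\Dn\setminus\Z^2$, and $\Theta$ induces a bijection from the set of ovals onto $\itr\Dn\cap\Z^2$.
\end{Proposition}

\begin{proof}
By Lemmas \ref{lem:rearr} and \ref{lem:area}, we have $\Gamma=\partial P$, where $P$ is a translate of $\Delta$ or of some $\Dn$. The set $\Theta(S)$ is open. It contains no lattice point, since otherwise two conjugate branches of $\phi(\oC)$ would meet at a real point. By \eqref{eq:wind} and Lemma \ref{lem:CR}, the map $\Theta$ is therefore a diffeomorphism from $S$ onto $\itr P\setminus\Z^2$.

Let $v\in\itr P\cap\Z^2$, and take points of $S$ whose images tend to $v$. They accumulate neither in $S$ nor on the outer boundary, near which $\Theta$ is close to $\Gamma$. So they accumulate on an oval, on which $\Theta=v$. As there are only $g_\Delta-1$ ovals, $P$ is not a translate of $\Delta$. It is thus a translate of $\Dn$, and each of its $g_\Delta-1$ interior lattice points comes from exactly one oval.
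\end{proof}

\subsubsection*{Arcs and ovals}

A monomial change of coordinates of determinant $1$ preserves $S$ and acts in the same way on $\Theta$ and on $\Delta$. Changing the signs of $z$ and $w$ and the determination of $\Theta$ translates $\Theta$ by any lattice vector we wish. These operations do not affect $\Top(\phi)$. We may therefore assume that the coordinates are adapted to $\nu$ and that no translation is needed in Proposition \ref{prop:coamoeba}. For each $v\in\Dn\cap\Z^2$, there is then exactly one piece $K_v$ on which $\Theta=v$, and $\phi$ maps it to $Q_v$. There are no other pieces.

\begin{Lemma}\label{lem:sep}
Let $K_v$ be an oval and $K_{v'}$ any other piece. Then
\[ \langle x'-x,\,v'-v\rangle\geq0\qquad\text{for all }x\in\A(K_v)\text{ and }x'\in\A(K_{v'}). \]
In particular, $\A(K_v)$ and $\A(K_{v'})$ lie in opposite closed half-planes.
\end{Lemma}

\begin{proof}
Let $p,q\in S$ be such that the segment $[\Theta(p),\Theta(q)]$ lies in $\itr\Dn$. Then
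\begin{equation}\label{eq:mono}
\big\langle\A(q)-\A(p),\,\Theta(q)-\Theta(p)\big\rangle\geq0 .
\end{equation}
If the segment avoids $\Z^2$, this follows by integrating the inequality of Lemma \ref{lem:CR} along its preimage. The general case follows by continuity.

The open set $\itr\Dn=\itr\Delta\setminus[0,1]^2$ is star-shaped with respect to $v$. Indeed, each of its points has a coordinate greater than $1$, and both coordinates of $v$ are at least $1$. Hence, for any $q\in S$, the inequality \eqref{eq:mono} holds for all $p\in S$ close enough to $K_v$. Let first $p$ tend to a point of $K_v$, and then $q$ to a point of $K_{v'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:std} and \ref{lem:trop}, it suffices to show that the curves $\phi(K_v)$ form a standard curve at $\nu$.

The steps of $\partial\Dn$ before and after $o$ are $(1,0)$ and $(0,-1)$. By Lemma \ref{lem:turn}, the curve $\A(K_o)$ starts northwards and ends westwards, so $\theta_{K_o}\equiv3\pi/2$ modulo $2\pi$. Proposition \ref{prop:max} forces $\theta_{K_o}=3\pi/2$ and $\delta_{K_o}=1$. This locates the node. Consequently, the curves $\phi(K_v)$ are pairwise disjoint, and they are embedded for $v\neq o$.

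The curve $\A(K_o)$ consists of three monotone parts, heading north-east, south-east and south-west. Two consecutive parts form a graph over one of the axes, so the double point $x_0$ lies on the first and on the third. By monotonicity, the tails lie in $x_0-\R^2_{\geq0}$ and the loop lies in $x_0+\R^2_{\geq0}$. Any other arc $\A(K_v)$ is properly embedded and turns clockwise by at most $\pi$, so it bounds a convex region on its right. The image of an oval is simple and locally convex, hence convex. This proves $b)$.

Let $v$ lie between two collinear steps with vector $e$, directing the side $\Delta_j$. The direction of $\A(K_v)$ turns clockwise by $\pi$, from $Je$ to $-Je$. Hence $\log|\chi_j|=\langle\A,e\rangle$ increases strictly along $K_v$. The rest of $a)$ follows from Proposition \ref{prop:coamoeba} and the construction of $\Gamma$.

Finally, each $B_v$ lies in the convex hull of $\A(K_v)$. For $v\neq o$, this follows from strict convexity. For $v=o$, it holds because every line of slope $-1$ meets $B_o$ in a bounded set. Lemma \ref{lem:sep} now gives $c)$.
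\end{proof}

\begin{thebibliography}{Mik17}

\bibitem[Bru]{Bru} E.~Brugall\'e. Pseudoholomorphic simple Harnack curves. \emph{Enseign. Math.} 61 (2015), 483--498.

\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[Kho]{Kho} A.~G.~Khovanskii. Newton polyhedra and the genus of complete intersections. \emph{Funct. Anal. Appl.} 12 (1978), 38--46.

\bibitem[Lan]{Lan} L.~Lang. A generalisation of simple Harnack curves. arXiv:1504.07256.

\bibitem[Mik00]{Mik00} G.~Mikhalkin. Real algebraic curves, the moment map and amoebas. \emph{Ann. of Math.} 151 (2000), 309--326.

\bibitem[Mik17]{Mik17} G.~Mikhalkin. Quantum indices and refined enumeration of real plane curves. \emph{Acta Math.} 219 (2017), 135--180.

\bibitem[MO]{MO} G.~Mikhalkin and A.~Okounkov. Geometry of planar log-fronts. \emph{Mosc. Math. J.} 7 (2007), 507--531.

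\bibitem[MR]{MR} G.~Mikhalkin and H.~Rullg{\aa}rd. Amoebas of maximal area. \emph{Int. Math. Res. Not.} (2001), no.~9, 441--451.

\bibitem[NP]{NP} L.~Nilsson and M.~Passare. Discriminant coamoebas in dimension two. \emph{J. Commut. Algebra} 2 (2010), 447--471.

\bibitem[Pas]{Pas} M.~Passare. The trigonometry of Harnack curves. \emph{J. Sib. Fed. Univ. Math. Phys.} 9 (2016), 347--352.

\bibitem[PRi]{PRi} M.~Passare and J.-J.~Risler. On the curvature of the real amoeba. In \emph{Proceedings of the G\"okova Geometry-Topology Conference 2010}, 129--134. International Press, 2011.

\bibitem[PRu]{PRu} M.~Passare and H.~Rullg{\aa}rd. Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope. \emph{Duke Math. J.} 121 (2004), 481--507.

\bibitem[PS]{PS} M.~Passare and F.~Sottile. Discriminant coamoebas through homology. \emph{J. Commut. Algebra} 5 (2013), 413--440.

\end{thebibliography}

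\end{document}
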